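\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title{Onset and stability of patterns in the Kuramoto model with inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
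\maketitle

\begin{abstract}
We study the partially locked states that bifurcate from mixing in the mean field Kuramoto model with inertia on graphs with a translation invariant limit. A nondegenerate crossing of the Penrose curve with the real axis generates a branch of such states, whose order parameter is linear in the distance to the threshold. The branch is subcritical for a positive crossing and supercritical for a negative one. Its stability is governed by an explicit characteristic function, which depends on the frequency distribution through a single number $\kappa$. At a simple loss of stability of mixing with $\Re\kappa\ge45$, the branch is nonlinearly asymptotically stable. This covers the second pitchfork bifurcation found by Chiba, Medvedev, and Mizuhara, with their symmetric bimodal density and all three of their networks. For small $\kappa>0$ the supercritical branch is linearly unstable, so exchange of stability fails.
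\end{abstract}

\section{Introduction}

This paper concerns the limit $n\to\infty$ of the Kuramoto model (KM) with inertia
\begin{equation}\label{KM}
\ddot\theta_j+\dot\theta_j=\omega_j+\frac{2K}{n}\sum_{l=1}^n a^n_{jl}\sin(\theta_l-\theta_j),\qquad j=1,\dots,n.
\end{equation}
The frequencies $\omega_j$ are sampled from a density $g$, the matrices $(a^n_{jl})$ describe a convergent sequence of graphs, and the coupling strength $K$ may have either sign.

For weak coupling the phases spread uniformly over the circle. This state is called mixing. Chiba, Medvedev, and Mizuhara \cite{CMM} located its pitchfork (PF) and Andronov--Hopf (AH) bifurcations at the crossings of the Penrose curve with the real axis. For bimodal $g$ they found a crossing on the negative semiaxis, which is absent without inertia. It gives a second PF bifurcation, at which their simulations show new partially locked states (PLS). Their bifurcation analysis is linear. It leaves open whether these states exist in the mean field limit, on which side of the threshold they lie, and whether they are stable.

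Theorem~\ref{main} addresses the three questions. In particular, the second PF bifurcation is supercritical, and in the symmetric examples of \cite{CMM} the emerging states are nonlinearly asymptotically stable. Stability does not follow from the direction of the branch. We construct densities for which the same supercritical bifurcation produces unstable states.

Steady states of \eqref{KM} were studied by the self-consistency method in \cite{TLO,GE}. Chiba and Medvedev \cite{CM} analyzed the stability of mixing and carried out a formal center manifold reduction. The closest work to ours is that of Barr\'e and M\'etivier \cite{BM}. Their formal unstable manifold expansion for all-to-all coupling predicts the linear scaling and a rule for the direction of the branch, and we confirm both. Their cubic amplitude equation makes every supercritical branch stable, which turns out to be false. In the presence of noise, Kostin and Smirnov \cite{KS} recently related the direction of the branch to the Penrose curve, including repulsive onset, and deduced stability under a spectral gap hypothesis. Without noise there is no gap. For the first order KM, nonlinear stability of PLS is due to Dietert, Fernandez, and G\'erard-Varet \cite{DFG}. Their proof uses a decoupling of positive and negative Fourier modes, which inertia destroys.

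Section~\ref{s.main} states the result, and Section~\ref{s.circle} reduces the dynamics to flows on the circle. Linear and nonlinear stability are treated in Sections~\ref{s.lin} and \ref{s.nonlin}. Sections~\ref{s.bi} and \ref{s.graph} contain the applications, and Section~\ref{s.disc} discusses what remains open.

\section{The bifurcating states}\label{s.main}

\subsection{The mean field limit}

For each $x\in I=[0,1]$, the state is a probability measure $f(t,\cdot,x)$ in $(\theta,\psi,\omega)$ with $\omega$-marginal $g$. The Vlasov equation of \cite{CMM} says that $f$ is transported by
\begin{equation}\label{V}
\dot\theta=\omega+\psi,\qquad \dot\psi=-\psi+2K\Im(he^{-i\theta}),\qquad
h(t,x)=\int_I W(x,x')\int e^{i\theta}\dd f(t,\cdot,x')\dd x'.
\end{equation}
The force is bounded and Lipschitz, so solutions are global and unique (cf.~\cite{Dob}).

We take $g$ in the Schwartz class and $W(x,x')=U(x-x')$, with $U$ bounded, even and $1$-periodic. The integral operator $\mathbf W$ has eigenfunctions $e^{2\pi ijx}$ and real eigenvalues $\nu_j=\nu_{-j}\to0$. Let $\HH=\{\Re\lambda>0\}$. The eigenvalues of mixing in $\HH$ are the roots of $K\nu_jG(\lambda)=1$ \cite{CM,CMM}, where
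\begin{equation}\label{G}
G(\lambda)=\int_\R\frac{g(\omega)\dd\omega}{(\lambda-i\omega)(\lambda+1-i\omega)}
=\int_0^\infty e^{-\lambda t}(1-e^{-t})\int_\R e^{i\omega t}g(\omega)\dd\omega\dd t.
\end{equation}
This function is smooth on $\overline\HH$ and vanishes at infinity. The Penrose curve is $G(i\R)$.

\begin{assumption}\label{cross}
The numbers $k\in\Z$ and $\Omega_0\in\R$ are such that $\nu:=\nu_k\ne0$, $g_0:=g(\Omega_0)>0$, $x_0:=G(i\Omega_0)$ is real and nonzero, and
\[
\kappa:=G'(i\Omega_0)/g_0
\]
has nonzero real part. We put $K_c=1/(\nu x_0)$.
\end{assumption}

For stability we also require that mixing loses stability through this crossing alone.

\begin{assumption}\label{first}
For $0\le K/K_c\le1$ and $\lambda\in\overline\HH$, the equality $K\nu_jG(\lambda)=1$ holds only if $K=K_c$, $j=\pm k$ and $\lambda=i\Omega_0$.
\end{assumption}

\subsection{The partially locked states}

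Suppose that $2Kh=\ep e^{i(\Omega t+2\pi kx)}$ with small $\ep>0$. Subtract $\Omega t+2\pi kx$ from $\theta$ and $\Omega$ from $\omega$. Each oscillator becomes a pendulum, $\ddot\theta+\dot\theta=\omega-\ep\sin\theta$. Place those with $|\omega|<\ep$ at the stable equilibrium, and distribute the others along their periodic orbits according to the invariant measure (see Section~\ref{s.circle}). We denote this PLS by $f_\ep$ and its order parameter by $h_\ep$. It is spatially homogeneous for $k=0$ and twisted otherwise.

A \emph{$\delta$-perturbation} of $f_\ep$ is obtained by adding a vector $(u_1,u_2)(\theta,\omega)$ of $C^{10}$ norm at most $\delta$ to the initial state $(\theta,\psi)$ of each oscillator. The vector may depend measurably on $x$ and on an independent random label of the oscillator. An example is convolution in $(\theta,\psi)$ with any probability measure supported in the $\delta$-disc.

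We call $f_\ep$ \emph{nonlinearly stable} if the following holds, with $C=C(\ep)$, for every $\delta$-perturbation with $\delta$ small enough. There is a phase $\varphi_\infty$, $|\varphi_\infty|\le C\delta$, such that $E(t)=\sup_x|h-e^{i\varphi_\infty}h_\ep|$ satisfies
\begin{equation}\label{stab}
\sup_tE(t)\le C\delta^{1/2},\qquad \int_0^\infty E\dd t\le C\delta^{1/11},\qquad \lim_{t\to\infty}E(t)=0,
\end{equation}
and in the rotating frame $f(t,\cdot,x)$ converges weakly to $f_\ep$ shifted by $\varphi_\infty$. We call $f_\ep$ \emph{linearly unstable} if the linearized equation has a solution with exponentially growing order parameter.

\subsection{The main result}

For $\Re p\ge0$ and $z\in\HH$ put $R=\sqrt{1+p^2}$, with $\Re R>0$ when $\Re p>0$, and
\[
\alpha=R-p,\qquad \beta(\tau)=\alpha\,\frac{1-e^{-R\tau}}{1+\alpha^2e^{-R\tau}},\qquad
\cB=z\int_0^\infty e^{-z\tau}\beta(\tau)\dd\tau .
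\]
The function $\beta$ solves $\beta'=-p\beta+\frac12(1-\beta^2)$, $\beta(0)=0$. Hence $|\beta|\le1$. Also $\alpha,\beta=O(1/|p|)$. With $p=-ib$ define
\begin{equation}\label{Q}
\begin{split}
Q_+(z)&=\int_\R\bar\alpha\Big[\frac{p\alpha}{z+R}+\cB\Big(1-\frac{p}{z+\bar R}\Big)\Big]\dd b,\\
Q_-(z)&=\int_\R\bar\alpha\Big[\frac{R\alpha}{z+R}+\frac{z\cB}{z+\bar R}\Big]\dd b,\qquad \Phi_\pm=Q_\pm-\frac83 .
\end{split}
\end{equation}
These functions contain no parameters of the model. We will see that $\Phi_+$ and $\Phi_-/z$ are continuous on $\overline\HH$. Set
\[
\Delta=(z\Re\kappa+\Phi_+)\Big(\Re\kappa+\frac{\Phi_-}{z}\Big)+z(\Im\kappa)^2,\qquad
\Delta_1=\kappa z+\frac{\Phi_++\Phi_-}{2},
\]
and let $D=\Delta$ if $k=0$ and $D=\Delta\Delta_1$ if $k\neq0$.

\begin{theorem}\label{main}
Under Assumption~\ref{cross}, the following holds for all sufficiently small $\ep>0$.
\begin{enumerate}
\item[(i)] There is a unique pair $(\Omega,K)$, with $\Omega$ near $\Omega_0$, for which $f_\ep$ solves \eqref{V}. It is continuous in $\ep$, $\Omega=\Omega_0+o(\ep)$, and
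\begin{equation}\label{law}
\frac1{K\nu}=x_0+\frac83g_0\ep+o(\ep),\qquad |h_\ep|\sim\frac{3\,|K-K_c|}{16\,g_0|\nu||K_c|^3}.
\end{equation}
The branch is subcritical ($|K|<|K_c|$) if $x_0>0$ and supercritical if $x_0<0$.
\item[(ii)] The state $f_\ep$ is linearly unstable if $\Re\kappa<0$. It is also linearly unstable if $\kappa$ is real and $0<\kappa<\kappa_0$, where $\kappa_0:=\max_{z>0}(-\Phi_-(z)/z)>0$.
\item[(iii)] Let Assumption~\ref{first} hold. Then $f_\ep$ is linearly unstable if $D$ has a zero in $\HH$, and nonlinearly stable if $D$ has no zero in $\overline\HH$. The latter is the case whenever $\Re\kappa\ge45$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{sign}
Assumption~\ref{first} forces $x_0\Re\kappa<0$. Otherwise, local inversion of $G$ would give a root in $\HH$ for $|K|$ slightly below $|K_c|$. Under this assumption, stable branches therefore arise only at negative crossings.
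\end{remark}

\section{The reduction to the circle}\label{s.circle}

\subsection{The invariant graphs}

In the rotating frame the force is $\ep F$, where $F=\Im(He^{-i\theta})$ and $H=2Khe^{-i(\Omega t+2\pi kx)}/\ep$. A graph $\psi=\ep P(t,\theta,\omega)$ is carried by the flow if
\begin{equation}\label{P}
P_t+(\omega+\ep P)P_\theta+P=F.
\end{equation}
Such graphs are a classical tool for the overdamped pendulum (cf.~\cite{Levi}). Below, $\|\cdot\|$ is the $C^8$ norm in the phase and the frequency.

\begin{lemma}\label{graph}
For $|\ep|\le\ep_0$, with $\ep_0$ small, the following holds.
\begin{enumerate}
\item[(a)] For $F=-\sin\theta$, \eqref{P} has a unique stationary solution with $|P_*|\le1$ and $|\p_\theta P_*|\le2$. It is bounded in $C^{20}$ as a function of $(\theta,\omega,\ep)$.
\item[(b)] Let $S_t$ be the solution operator of $u_t+((\omega+\ep P_*)u)_\theta+u=0$. For a trigonometric polynomial $F_1$, $S_tF_1=O(e^{-t/2})$ in $C^{19}$ as a function of $(\theta,\omega,\ep)$.
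\item[(c)] Let $F=-\sin\theta+F_1(t,\theta)$, where $F_1$ is a uniformly small trigonometric polynomial of degree one. Let $w=P-P_*$ have $\|w(0)\|_{C^{10}}\le\delta\ll1$. Then
\[
\|w(t)\|_{C^{10}}\lesssim\delta e^{-t/2}+e^{-t/2}*\|F_1\|,\qquad
\|w(t)-(S*F_1)(t)\|\lesssim\delta e^{-t/2}+e^{-t/2}*\|w\|_{C^{10}}^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Solve \eqref{P} with $P(0)=0$. Along characteristics $q=P_\theta$ obeys $\dot q=-q-\ep q^2+F_\theta$, so $|q|\le2$. Every other derivative $q$ of order at most $21$ obeys $\dot q=-(1+O(\ep))q+\dots$. The omitted terms contain only derivatives of lower order, or of the same order with more differentiations in $\theta$. Induction gives bounds uniform in $t$ and $\omega$. The difference of two solutions decays like $e^{-t/2}$, so $P(t)$ converges, which proves (a). The same induction proves (b). It also proves (c), since $w_t+((\omega+\ep P_*)w)_\theta+w+\ep ww_\theta=F_1$.
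\end{proof}

Pass to $b=\omega/\ep$ and $\tau=\ep t$. On the graph of $P_*+w$ the dynamics is
\begin{equation}\label{circ}
\theta'=v+w,\qquad v:=b+P_*=\frac{b-\sin\theta}{\Lambda},\qquad \Lambda:=1+\ep\p_\theta P_*,\qquad \p_bv\ge\tfrac12 .
\end{equation}
Let $\Theta_\tau$ be the flow of $v$. For $|b|<1$ let $\rho_b$ be the point mass at the sink $\theta_-=\arcsin b$. For $|b|>1$ define the frequency $\varpi$, the angle $y$ and the measure $\rho_b$ by
\[
\frac{2\pi}\varpi=\oint\frac{\mathrm d\theta}v,\qquad y=\varpi\int_{-\pi/2}^\theta\frac{\mathrm d\theta}v,\qquad \mathrm d\rho_b=\frac{\mathrm dy}{2\pi}.
\]
The measures $\rho_b$, lifted to the graph of $\ep P_*$, make up $f_\ep$.

Let $Z(\tau,x)=\ep^{-1}\int e^{i\theta}\dd f$. The coupling and its stationary value are
\begin{equation}\label{self}
H=2Ke^{-2\pi ikx}\,\mathbf W[e^{2\pi ikx}Z],\qquad
Z_*=\iint e^{i\theta}\dd\rho_b\,g(\Omega+\ep b)\dd b .
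\end{equation}
Thus $f_\ep$ is a solution exactly when $2K\nu Z_*=1$. The linear response of $Z$ to an impulse $u(\theta,b)$ in \eqref{circ} is the kernel
\[
\cK[u](\tau)=\iint u\,\p_\theta e^{i\Theta_\tau}\dd\rho_b\,g(\Omega+\ep b)\dd b .
\]

\subsection{The frequency blocks}

The flow degenerates at the saddle-nodes $b=\pm1$, so we decompose the $b$-axis. Take a smooth partition of unity that is dyadic in $R=\sqrt{1-b^2}$ for $|b|<1$, dyadic in $|\varpi|$ for $|\varpi|\le2$, and has pieces of unit length in $\varpi$ for $|\varpi|\ge1$. We call the pieces \emph{blocks}, \emph{locked} if $|b|<1$ and \emph{drifting} if $|b|>1$.

A dyadic block has size $d\le1$ if $R\asymp d$ or $|\varpi|\asymp d$ on it. Then $||b|-1|\asymp d^2$. Unit blocks have $d=1$. A subscript $d$ marks the contribution of one block. Implicit constants do not depend on $d$, and we write $L=\log(2/d)$ and $\langle n\rangle=1+|n|$. By reflection it suffices to treat the blocks around $b=1$ and to its right.

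On a drifting block put $s=\varpi/d$. Let $\phi_m$ and $X_m$ be the Fourier coefficients in $y$ of
\[
\phi=e^{i\theta}-i\qquad\text{and}\qquad X=X[u]=d\,\varpi u/v .
\]

\begin{lemma}\label{symb}
The weight of a drifting block is $d^2a(s)\dd s$, with $a$ bounded in $C^2$ and supported in an interval of bounded length. Moreover $\|X\|_{C^2(y,s)}\lesssim\|u\|$, and
\begin{equation}\label{four}
\|\phi_m\|_{C^2(s)}\lesssim dL\langle dm\rangle^{-3},\qquad \|X_m\|_{C^2(s)}\lesssim L\langle m\rangle^{-3}\|u\| .
\end{equation}
For every block,
\begin{equation}\label{Kd}
\int_0^\infty(1+d\tau)|\cK_d[u]|\dd\tau\lesssim dL^2\|u\|.
\end{equation}
On dyadic blocks the bounds persist after two differentiations in $\ep$, if $\|u\|$ includes $\ep$-derivatives.
\end{lemma}

\begin{proof}
On unit blocks $\varpi/v$ and the change of variables have bounded derivatives, which gives \eqref{four}.

On a dyadic block let $r=\sqrt{b-\sin\theta}\asymp|\theta-\pi/2|+d$. Let $\cS$ be the class of functions that are bounded, uniformly in $d$, together with their derivatives along $r\p_\theta$, $d^2\p_b$ and $\p_\ep$, up to the order in use. The functions $v/r^2$, $\varpi/d$ and $d\,\p_b\varpi$ lie in $\cS$ and are bounded below. Since $\int_{-\pi/2}^\theta r^{-2}\lesssim1/r$ for $\theta\le\pi/2$, we have $y\in(d/r)\cS$ there. Likewise $y-2\pi\in(d/r)\cS$ for $\pi/2\le\theta\le3\pi/2$. By the chain rule, in the coordinates $(y,s,\ep)$,
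\begin{equation}\label{calc}
(d/r)\p_y,\quad \p_s,\quad \p_\ep\quad\text{preserve each class } r^j\cS .
\end{equation}
Now $\phi\in r\cS$, $X\in\|u\|(d/r)^2\cS$ and $\p_\theta y\asymp d/r^2$. This gives the $C^2$ bound on $X$. It also shows that the $L^1(\mathrm dy)$ norms of $\phi$, $\p_y^3\phi$ and $\p_y^3X$ are $O(dL)$, $O(d^{-2})$ and $O(L\|u\|)$. This proves \eqref{four}.

For a drifting block,
\[
\cK_d[u]=d\sum_m im\int a\,\phi_mX_{-m}\,e^{imsd\tau}\dd s .
\]
Then \eqref{Kd} follows from the bound $\int\langle\xi\rangle^j|\hat q(\xi)|\dd\xi\lesssim\|q\|_{H^{j+1}}$ for the Fourier transform. For a locked block the integrand of $\cK_d$ is $iu(\theta_-)e^{i\theta_-}e^{-R\tau/\Lambda}$, on a set of measure $O(d^2)$, and \eqref{Kd} is immediate.
\end{proof}

For fixed $\ep$ the norms $\|a\|_{C^2}$ of the unit blocks are summable. Hence $\cK[u]\in L^1(\R_+)$.

\section{The linear stability of the locked states}\label{s.lin}

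\subsection{The response}

A force $F_1(\theta)e^{z\tau}$ produces $w=u_{\ep z}e^{z\tau}$, where $u_\lambda=\int_0^\infty e^{-\lambda t}S_tF_1\dd t$. To first order, $Z$ then changes by $\cZ[F_1](z)e^{z\tau}$, where
\[
\cZ[F_1](z)=\int_0^\infty e^{-z\tau}\cK[u_{\ep z}]\dd\tau,\qquad z\in\overline\HH .
\]
Rotational symmetry gives the identity
\begin{equation}\label{rot}
\cZ[\cos\theta]+z(1+\ep z)\cZ[1]=iZ_* ,
\end{equation}
which holds for each block separately. Indeed, $v+\ep vv_\theta=b-\sin\theta$ shows that $F_1=\cos\theta+z(1+\ep z)$ produces $u_{\ep z}=z-v_\theta$. Invariance of $\rho_b$ gives $\p_\tau\cK_d[1]=\cK_d[v_\theta]$, and integration by parts gives \eqref{rot}.

\begin{lemma}\label{resp}
The functions $Q_\pm$ are Laplace transforms of integrable functions. For $F_1=(Ae^{-i\theta}-Be^{i\theta})/2i$,
\begin{equation}\label{exp}
2\cZ[F_1](z)=A\,G(i\Omega+\ep z)+\ep g(\Omega)\Big[\frac{A+B}2Q_+(z)+\frac{A-B}2Q_-(z)\Big]+\ep\,r_\ep(z).
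\end{equation}
Here $r_\ep$ is uniformly bounded on $\overline\HH$ and tends to zero as $\ep\to0$, uniformly for bounded $z$ and $\Omega$. If $A=-B$, then $(Q_-(z)-Q_-(0))/z$ and $(r_\ep(z)-r_\ep(0))/z$ are continuous on $\overline\HH$, and the latter tends to zero in the same sense. All this holds for any Schwartz function $g$.
\end{lemma}

\begin{proof}
\emph{Step 1: regularity in $\ep$.} Treat $\lambda\in\overline\HH$ as an independent parameter. By Lemma~\ref{graph}(b), $u_\lambda$ and its $\lambda$-derivatives are bounded in $C^{19}$. By Lemma~\ref{symb}, the dyadic part of $\cK[u_\lambda]$ is $C^1$ in $\ep\in[0,\ep_0]$ with values in $L^1$.

For the unit blocks use the variables $\xi=1/b$ and $\omega=\ep b$, so that $\ep=\xi\omega$ and $v/b=1+\xi P_*$. The functions $\varpi/b$, $y$ and $u_\lambda$ are smooth in $(\xi,\omega)$, also across $\xi=0$, with derivatives of polynomial growth in $\omega$. The same holds in the variables $(1/\varpi,\ep\varpi)$, since the Jacobian of this change is $(b/\varpi)\p_b\varpi\asymp1$. Let $\chi$ be the sum of the unit cutoffs. The unit blocks contribute
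\[
\sum_{m\ne0}\int\chi(\varpi)\,C_m(1/\varpi,\ep\varpi)\,e^{im\varpi\tau}\dd\varpi ,
\]
where $C_m$ contains the factor $g$ and is $O(m^{-2})$ in $C^6$.

The substitution $(\theta,\xi)\mapsto(\theta+\pi,-\xi)$ reverses the signs of $P_*$, $u_\lambda$ and $e^{i\theta}$. Hence $C_m$ is even in its first argument:
\[
C_m(\xi,\omega)=\delta_{m1}C(\omega)+\xi^2\tilde C_m(\xi,\omega),\qquad C(\omega)=\frac{A\,g(\Omega+\omega)}{2(1+\lambda-i\omega)} .
\]
Define $\cE=\cK[u_\lambda]-\int C(\ep\varpi)e^{i\varpi\tau}\dd\varpi$. For $\lambda=\ep z$, the Laplace transform at $z$ of the subtracted term is $\frac A2G(i\Omega+\ep z)$. The nondyadic part of $\cE$ has amplitudes
\[
\chi\varpi^{-2}\tilde C_m(1/\varpi,\ep\varpi)-\delta_{m1}(1-\chi)C(\ep\varpi).
\]
Their $\ep$-derivatives are $O(m^{-2}\langle\varpi\rangle^{-1})$, together with two derivatives in $\varpi$. By dominated convergence the amplitudes are $C^1$ in $\ep\in[0,\ep_0]$ with values in $H^2(\R)$. This part of $\cE$ is therefore $C^1$ with values in $L^1((1+\tau)\dd\tau)$.

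Thus $\p_\ep\cE$ is bounded in $L^1$ and jointly continuous in $(\ep,\lambda,\Omega)$. At $\ep=0$ we have $u_\lambda=F_1/(1+\lambda)$, so $\cE$ depends on $\lambda$ only through this scalar factor. Let $J(z,\ep)$ be the Laplace transform of $\cE$ at $z$, with $\lambda=\ep z$. If $A=-B$, the quotient $(J(z,\ep)-J(0,\ep))/z$ is also $C^1$ in $\ep$, with values in the continuous functions on compact subsets of $\overline\HH$. For the dyadic part this follows from \eqref{rot}, and for the rest from the weight $1+\tau$.

All assertions now follow once we show that
\begin{equation}\label{goal}
J(z,0)=0,\qquad 4\,\p_\ep J(z,0)=g(\Omega)\big[(A+B)Q_++(A-B)Q_-\big].
\end{equation}

\emph{Step 2: the first two coefficients.} By linearity and analyticity we may take $z$ real and large and $B=\bar A$, so that $H=1+Ae^{z\tau}$. Write $J=\int g(\Omega+\ep b)\,j(b,\ep)\dd b$. Here $j$ is the response at a given $b$ minus $A/[2(z+p)(1+\ep z+\ep p)]$.

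For $|b|\le3$, $j$ and $j_\ep$ are bounded, because $\p_\ep\log(\varpi/v)$ is bounded and the derivatives of $\Theta_\tau$ grow at most exponentially. For $|b|\ge3$, the evenness in $\xi$ gives $j=O(b^{-3})$ and $j_\ep=O(b^{-2})$, up to powers of $\langle\ep b\rangle$. So we may differentiate under the integral, and we need the integrals of $j$, $bj$ and $j_\ep$ at $\ep=0$.

Fix $b\neq\pm1$ and compute modulo $|A|^2$ and $\ep^2$. By \eqref{P}, the velocity is
\[
b+F-\ep(F_\tau+bF_\theta)+\frac\ep{4i}\big(H^2e^{-2i\theta}-\bar H^2e^{2i\theta}\big).
\]
This is a Laurent polynomial $\mathsf v$ in $e^{i\theta}$. As in the Ott--Antonsen ansatz \cite{OA}, let $\zeta=\alpha+\zeta_1e^{z\tau}$ solve $\zeta'=i\zeta\mathsf v(\zeta)$. Then
\[
\zeta_1=\frac{A-B\alpha^2}{2(z+R)}+\ep\,\frac{\text{polynomial in }p,\alpha,\alpha^{-1}}{(z+R)^2}.
\]
The powers $\zeta^\ell$ satisfy the equations for the moments $\int e^{i\ell\theta}\dd\rho$ with $\ell\ge2$. The equation for $\ell=1$ involves the moment of order $-1$, and has the defect $\frac\ep4H^2(\bar\zeta-\zeta^{-1})$. So the moments with $\ell\ge1$ are $\zeta^\ell+\ep n_\ell$, where
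\[
n_\ell'=\ell\big(-pn_\ell+\tfrac12Hn_{\ell-1}-\tfrac12\bar Hn_{\ell+1}\big),\qquad
n_0:=\tfrac12H(\bar\zeta-\zeta^{-1})=:q_0+q_1e^{z\tau}.
\]
By the Riccati equation for $\beta$, this system is solved by
\[
n_\ell=q_0\zeta^\ell+q_1e^{z\tau}\,z\int_0^\infty e^{-z\tau'}\beta(\tau')^\ell\dd\tau' .
\]
This is the correct solution. For $|b|<1$ the measure is a point mass and $n_0=0$. For $|b|>1$ we have $|\beta|\le1/|b|$, so $n_\ell$ decays geometrically. The difference of two rapidly decaying solutions defines a density of zero mass transported by $b-\sin\theta$. That flow is conjugate to a rotation, so such a density vanishes if it is stationary or proportional to $e^{z\tau}$. The same argument identifies the leading term $\zeta^\ell$.

The response at a given $b$ is therefore $\zeta_1+\ep(q_0\zeta_1+q_1\cB)$. The terms of order $\ep$ that come from $\bar\zeta$ are
\begin{equation}\label{non}
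\frac12\Big[\bar\alpha\,\frac{A-B\alpha^2}{2(z+R)}+\Big(A\bar\alpha+\frac{B-A\bar\alpha^2}{2(z+\bar R)}\Big)\cB\Big]=O(b^{-2}).
\end{equation}
At $\ep=0$, the functions $j$, $bj$, and $j_\ep$ minus \eqref{non} extend holomorphically to $\Re p>0$. They are continuous up to the boundary, polynomially bounded, and integrable on the boundary. Their integrals vanish: multiply by $(1+\iota p)^{-N}$, use Cauchy's theorem, and let $\iota\to0$. Finally, $1-\alpha^2=2p\alpha$ and $1+\alpha^2=2R\alpha$ turn the integral of \eqref{non} into \eqref{goal}.
\end{proof}

\subsection{The functions $\Phi_\pm$}

\begin{lemma}\label{Phi}
The functions $\Phi_\pm$ are real for $z>0$ and tend to $-8/3$ at infinity. At $z=0$ we have $\Phi_+=8/3$ and $\Phi_-=\Phi_-/z=0$. On $\overline\HH$,
\[
|\Phi_\pm(z)-\Phi_\pm(0)|\le44.2\,|z| .
\]
\end{lemma}

\begin{proof}
The first sentence follows from the symmetry $b\mapsto-b$ and Lemma~\ref{resp}. Since $\int|\alpha|^2\dd b=8/3$,
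\[
\frac{\Phi_-}z=\int_\R\bar\alpha\Big[\frac\cB{z+\bar R}-\frac\alpha{z+R}\Big]\dd b .
\]
We have $(\bar R,\bar\alpha)=(-R,-\alpha)$ for $|b|>1$ and $(\bar R,\bar\alpha)=(R,R+p)$ for $|b|<1$. Take $z>1$. The expressions valid for $|b|>1$ continue to $\Re p>0$, are $O(p^{-2})$, and have a single pole, at $R=z$. Integrate them over the whole line by residues, and add the correction on $(-1,1)$. This gives
\begin{align*}
Q_+&=\int_{-1}^12R\Big[\frac{p\alpha}{z+R}+\cB\,\frac{1+z(p-z)}{R^2-z^2}\Big]\dd b+2\pi z\Gamma,\\
\frac{\Phi_-}z&=\int_{-1}^12R\Big[\cB\,\frac{p-z}{R^2-z^2}-\frac\alpha{z+R}\Big]\dd b-\frac{2\pi z\Gamma}{\sqrt{z^2-1}},
\end{align*}
where
\[
\Gamma=\alpha\cB\big|_{R=z}=\int_0^1\frac{\alpha_z^2(1-t)}{1+\alpha_z^2t}\dd t,\qquad \alpha_z=z-\sqrt{z^2-1}.
\]
The formulas extend to $\overline\HH\setminus[0,1]$, where $|\alpha_z|\le1$ and hence $|\Gamma|\le1$.

Let $z$ be imaginary and $|b|<1$. With $t=\tanh(R\tau/2)$ we have $\beta=t/(R+pt)$, so
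\begin{gather*}
|\cB|\le\int_0^\infty|\beta'|\dd\tau=\frac{\arcsin b}b\le\frac\pi2,\\
\frac{|\cB-\alpha|}{|z|}\le\int_0^\infty|\beta-\alpha|\dd\tau\le\int_0^1\frac{2\dd t}{\max(R,t)}=2-2\log R .
\end{gather*}
Also $2R|p-z|/(R^2-z^2)\le1+2|b|/R$, which has integral $6$. Hence $|\Phi_-/z|\le3\pi+4+2\pi$. Let $z\to0$ along the imaginary axis and use $\alpha=R+ib$. Dominated convergence gives
\[
Q_+(0)=\int_{-1}^1(2b^2+2)\dd b=\frac{16}3,\qquad \frac{\Phi_-}z\to2\int_{-1}^1\Big(\frac{b^2}R-R\Big)\dd b=0 .
\]
Next,
\[
\frac{Q_+(z)-Q_+(0)}z=\int_{-1}^1\Big[-\frac{2p\alpha}{z+R}+\frac{2R(p-z)\cB}{R^2-z^2}+\frac{2R(\cB-\alpha)}{z(R^2-z^2)}+\frac{2\alpha z}{R(R^2-z^2)}\Big]\dd b+2\pi\Gamma .
\]
In the fourth term $\alpha$ may be replaced by its even part $R$. The five terms are then bounded by $4$, $3\pi$, $4\pi(1+\log2)$, $\pi$ and $2\pi$, whose sum is less than $44.2$. Both quotients are $O(1/|z|)$ on $\HH$. The Phragm\'en--Lindel\"of principle in the variable $1/z$ extends the bounds to $\overline\HH$.
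\end{proof}

\subsection{The branch and its spectrum}\label{s.spec}

By \eqref{rot} at $z=0$ and \eqref{exp} with $(A,B)=(i,-i)$,
\[
2Z_*=G(i\Omega)+\tfrac83g(\Omega)\ep+o(\ep).
\]
The same formula for $g'$ gives $\p_\Omega\Im(2Z_*)=\Re G'(i\Omega)+O(\ep)$, which is bounded away from zero near $\Omega_0$. So $\Im Z_*=0$ has a unique root near $\Omega_0$. It is continuous in $\ep$ and equals $\Omega_0+o(\ep)$. The relations $2K\nu Z_*=1$ and $|h_\ep|=\ep/(2|K|)$ give \eqref{law}. This proves part (i) of Theorem~\ref{main}.

Now perturb $(H,\bar H)$ by $(A,B)e^{z\tau+2\pi ijx}$. Let $\mathbf M(z)$ be the matrix that sends $(A,B)$ to the response of $(2Z,2\bar Z)$. By \eqref{self}, a growing mode exists if
\[
D_j(z)=\det\big(\mathrm{Id}-K\operatorname{diag}(\nu_{k+j},\nu_{k-j})\mathbf M(z)\big)
\]
has a zero in $\HH$. By Lemma~\ref{resp}, locally uniformly on $\overline\HH$,
\begin{equation}\label{N}
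\mathbf N:=\frac{\mathbf M-2Z_*\mathrm{Id}}{\ep g_0}\ \longrightarrow\
\begin{pmatrix}\kappa z&0\\0&\bar\kappa z\end{pmatrix}
+\frac12\begin{pmatrix}\Phi_++\Phi_-&\Phi_+-\Phi_-\\ \Phi_+-\Phi_-&\Phi_++\Phi_-\end{pmatrix}.
\end{equation}
The determinant of the limit is $z\Delta$. By \eqref{rot}, $\mathbf N(0)(1,-1)^T=0$. The last part of Lemma~\ref{resp} therefore gives
\begin{equation}\label{D0}
\frac{D_0(z)}{(K\nu\ep g_0)^2z}\to\Delta(z)\qquad\text{locally uniformly on }\overline\HH .
\end{equation}
By Hurwitz's theorem, a zero of $\Delta$ in $\HH$ implies linear instability. If $\Re\kappa<0$, then $\Delta(0)=\frac83\Re\kappa<0$ and $\Delta(+\infty)=+\infty$, so $\Delta$ has a positive zero. Lemma~\ref{Phi} shows that $\kappa_0>0$, and for $0<\kappa<\kappa_0$ the factor $\kappa+\Phi_-/z$ has at least two positive zeros. This proves (ii).

Let Assumption~\ref{first} hold. On $\overline\HH$, the quantity $|1-K\nu_lG(i\Omega+\ep z)|$ is at least $c>0$ for $l\ne\pm k$, and at least $c\min(\ep|z|,1)-C\ep$ for $l=\pm k$. All other terms of $\mathbf M$ are $O(\ep)$. Hence $D_j$ can vanish only for $j\in\{0,\pm2k\}$ and $|z|\le C$, with $C$ independent of $\ep$.

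For $k\ne0$, \eqref{N} shows that $D_{-2k}/\ep$ converges locally uniformly to a nonzero multiple of $\Delta_1$, and $D_{2k}(z)=\overline{D_{-2k}(\bar z)}$. A zero of $D$ in $\HH$ thus implies instability. If $D$ has no zero in $\overline\HH$, then for small $\ep$
\begin{equation}\label{spec}
D_0(z)/z\neq0\quad\text{and}\quad D_j(z)\ne0\ \ (j\neq0)\qquad\text{on }\overline\HH .
\end{equation}

Finally, let $\Re\kappa\ge45$. Then $\Delta(0)>0$ and $\Delta_1(0)=4/3$. For $z\ne0$, the numbers $e_\pm=\Re\kappa+\Phi_\pm/z$ have positive real parts, by Lemma~\ref{Phi} and $\Phi_\pm(0)\ge0$. So neither $\Delta/z=e_+e_-+(\Im\kappa)^2$ nor $\Delta_1/z=\frac12(e_++e_-)+i\Im\kappa$ vanishes. It remains to derive nonlinear stability from \eqref{spec}.

\section{The nonlinear stability}\label{s.nonlin}

From now on $\ep$ is fixed and constants may depend on it. We reduce the problem to a Volterra equation, as was done for homogeneous states in \cite{FR,FGG}. The additional difficulty is that any perturbation, however small, is large for the blocks close enough to $b=\pm1$.

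\subsection{The forced oscillators}

Let $w$ be given, and let the oscillators obey \eqref{circ} with initial distribution $\rho_b$. Put $Y=Z-Z_*$ and
\[
\cL_dw(\tau)=\int_0^\tau\cK_d[w(\tau')](\tau-\tau')\dd\tau',\qquad [w]_j=\int_0^\infty(1+\tau)^j\|w\|\dd\tau\quad(j=0,1).
\]
For scalar functions, $[\,\cdot\,]_j$ is defined with the absolute value.

\begin{lemma}\label{block}
There is $c_0>0$ such that the following holds if $[w]_1+\sup_\tau\|w\|\le c_0$.
\begin{enumerate}
\item[(a)] If $[w]_0\le c_0d$, then for $j=0,1$,
\[
\int_0^\infty(1+d\tau)^j|Y_d|\dd\tau\lesssim d^{1/3}\int_0^\infty(1+d\tau)^j\|w\|\dd\tau,\qquad [Y_d-\cL_dw]_j\le C_d[w]_1[w]_j .
\]
The constants $C_d$ are summable over the unit blocks.
\item[(b)] If $d\le c_0$, then $\int_0^\infty(1+d\tau)|Y_d|\dd\tau\lesssim d^{12/11}$.
\end{enumerate}
\end{lemma}

The proof uses a bound on oscillatory integrals. We write $\hat q(\xi)=\int e^{is\xi}q(s)\dd s$.

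\begin{lemma}\label{osc}
Let $q=ae^{in\vartheta}$, where $\|a\|_{C^2}\le1$, $a$ is supported in an interval of bounded length, and $|\vartheta'|\lesssim1$. Then $\|\hat q\|_{L^1}\lesssim\langle n\rangle^{1/2}$. Moreover, there is $C_1$ such that for $\Xi\ge C_1\langle n\rangle$,
\[
\int_{|\xi|\ge\Xi}|\xi\hat q|\dd\xi\lesssim\Xi^{-1/2}\langle n\rangle(1+\|\vartheta''\|_{L^2}).
\]
\end{lemma}

\begin{proof}
The first bound follows from $\|\hat q\|_{L^1}^2\lesssim\|q\|_{L^2}\|q\|_{H^1}$. For the second, extend $\vartheta'$ by constants outside the interval and put $M=\langle n\rangle(1+\|\vartheta''\|_{L^2})$. Then $q''=in\vartheta'q'+O_{L^2}(M)$.

Let $\Pi$ be a smooth Fourier cutoff, equal to $1$ for $|\xi|\ge\Xi$ and to $0$ for $|\xi|\le\Xi/2$. Since $1-\Pi$ is a convolution at scale $1/\Xi$, we have $\|[\Pi,\vartheta']q'\|_{L^2}\lesssim\Xi^{-1}\|\vartheta''\|_{L^2}\|q'\|_{L^\infty}$. Hence
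\[
\|\Pi q''\|_{L^2}\lesssim|n|\Xi^{-1}\|\Pi q''\|_{L^2}+M .
\]
For large $C_1$ this gives $\|\Pi q''\|_{L^2}\lesssim M$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{block}]
\emph{Step 1: part (a), drifting blocks.} In the time $T=d\tau$ we have $\p_Ty=s+V$, where $V=d^{-2}X[w]$. Put $\mu(T)=d^{-2}\|w\|$. Then
\[
\int\mu\dd T=[w]_0/d,\qquad \int T\mu\dd T\le[w]_1 .
\]
The function $Y_d/d^2$ is the average over initial phases of $\mathcal I=\sum_{m\ne0}\int a\phi_me^{imy}\dd s$. Write $y=sT+\vartheta$ and integrate $\p_Te^{im\vartheta}$ from a time $T_0$:
\begin{equation}\label{duh}
\mathcal I(T)=\sum_{m\neq0}\hat q_m(mT)+\sum_{m\ne0}\sum_\ell im\int_{T_0}^T\hat q_{m\ell}(S,mT+\ell S)\dd S .
\end{equation}
Here $q_m=a\phi_me^{im\vartheta(T_0)}$, $q_{m\ell}=a\phi_mV_\ell(S)e^{in\vartheta(S)}$ and $n=m+\ell$. When integrating in $T$ we pass to $\xi=mT+\ell S$. This absorbs the factor $m$, and
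\begin{equation}\label{T}
T\le(|\xi|+|\ell|S)/|m| .
\end{equation}

Take $T_0=0$, with $\vartheta(0)=y_0$ uniformly distributed. The number $\iota=\int(1+T)\mu\dd T$ is at most $2c_0$. By Gronwall's inequality, the first and second derivatives of $\vartheta(S)-y_0$ in $(y_0,s)$ are $O(\iota)$, except that $\vartheta_{ss}=O(\iota\langle S\rangle)$. So the density $\varrho$ of $\vartheta(S)$ is $O(\iota)$-close to a constant in $C^1$, and it satisfies $\varrho_s=-\p_\vartheta(\varrho\vartheta_s)$. The averages $c_n$ of $e^{in\vartheta(S)}$ over $y_0$ therefore obey
\[
\sum_{n\ne0}\|c_n\|_{H^1}^2\lesssim\iota^2,\qquad \sum_{n\ne0}n^{-2}\|c_n\|_{H^2}^2\lesssim\iota^2\langle S\rangle^2 .
\]

After averaging, the first sum in \eqref{duh} vanishes and the terms with $n=0$ give $\cL_dw$. For $n\neq0$ use \eqref{T}, the inequality $|n|/|m|\le\langle\ell\rangle$, and the Cauchy--Schwarz inequality in $m$. By \eqref{four}, $\sum\|\phi_m\|_{C^2}^2\lesssim dL^2$ and $\sum\langle\ell\rangle\|V_\ell\|_{C^2}\lesssim L\mu$. We obtain
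\[
\int(1+d\tau)^j|Y_d-\cL_dw|\dd\tau\lesssim\iota\,d^{1/2}L^2\|a\|_{C^2}\int(1+d\tau)^j\|w\|\dd\tau .
\]
Together with \eqref{Kd}, this proves (a).

\emph{Step 2: part (a), locked blocks.} Let $\theta_+=\pi-\theta_-$ be the source and $\sigma_\pm=\sin\frac12(\theta-\theta_\pm)$. Then $b-\sin\theta=2\sigma_-\sigma_+$, and $|\sigma_-|$, $|\sigma_+|$, $R$ satisfy the triangle inequalities. For $\mathsf e=|\sigma_-/\sigma_+|$ this gives
\begin{equation}\label{e}
\mathsf e'\le-\frac R\Lambda\,\mathsf e+\frac{(1+\mathsf e)^2}{2R}\|w\|,\qquad |\sigma_-|\le2R\,\mathsf e\quad\text{if }\mathsf e\le\tfrac12 .
\end{equation}
Initially $\mathsf e=0$. If $[w]_0\le c_0d$, then $\mathsf e\le\frac12$ for all time, and $|\theta-\theta_-|\lesssim e^{-cd\tau}*\|w\|$. The block has measure $O(d^2)$, so the first bound in (a) follows. The second follows from Taylor's formula at $\theta_-$, because $\sup_\tau|\theta-\theta_-|\lesssim[w]_0$.

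\emph{Step 3: two preliminary facts for (b).} Since $\p_b(v+w)\ge\frac14$, an initial phase that is nondecreasing in $b$ gives
\begin{equation}\label{mono}
\p_b\theta(\tau)\ge\frac14\int_0^\tau\exp\Big(\int_{\tau'}^\tau\p_\theta(v+w)\Big)\dd\tau'\ge0 .
\end{equation}

Next, fix $\tau_*>0$ and let $\pi/2+\gamma(\tau)$ solve \eqref{circ} with $b=1$ and $\gamma(\tau_*)=0$. Then $|\gamma'|\le\gamma^2+\|w\|$. The function $\mathsf w(\tau)=\int_\tau^\infty\|w\|$ decreases, and its integral is at most $c_0$. A continuity argument backward in time gives $|\gamma|\le2\mathsf w$ on $[0,\tau_*]$.

On a locked block, $5\pi/2+\gamma$ is an upper barrier for the lifted phases. They also stay above $-\pi/2$, because $v>0$ on $[-\pi/2,0]$ and $[w]_0$ is small. So the lifted phases of a locked block are bounded for all time.

\emph{Step 4: regularity of the drifting phases.} Fix the initial value of $\theta$. As a function of $s$, the density of $\rho_b$ at this point has $C^2$ norm $O(d/(|\theta-\pi/2|+d)^2)$, and this bound has integral $O(1)$. We absorb the normalized density into $a$. It is then enough to estimate $\mathcal I$ for one initial phase. We claim that
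\begin{equation}\label{reg}
|\vartheta_s|\lesssim1,\qquad \|\vartheta_{ss}\|_{L^2}\lesssim d^{-1/2}+T\qquad(T\ge1).
\end{equation}

Take $\tau_*=1/d$, and on $[0,\tau_*]$ replace $\theta$ by $\theta-\gamma$. The new phase obeys \eqref{circ} with a perturbation $\tilde w$ that vanishes at $(\theta,b)=(\pi/2,1)$. Its $C^3$ norm is $O(\tilde\mu)$, where $\tilde\mu=\|w\|+\mathsf w$ and $\int\tilde\mu\dd\tau\le c_0$. Thus $\tilde w\in\tilde\mu r\cS$, and the corresponding angle satisfies $y'=\varpi+\tilde V$ with $\tilde V\in\tilde\mu(d/r)\cS$.

By \eqref{calc}, $\tilde V$ and its first and second derivatives in $(y,s)$ are $O(\tilde\mu)$, except that $\tilde V_{yy}=O(\tilde\mu r/d)$. The initial angle is bounded in $C^2(s)$. Gronwall's inequality on $[0,\tau_*]$ gives
\[
|y_s|\lesssim1,\qquad |y_{ss}|\lesssim1+\int_0^{\tau_*}\tilde\mu\,\frac rd\,y_s^2\dd\tau .
\]
Now $y_s=(\varpi/v)\theta_s+O(d/r)$, and $\theta_s\ge0$ by \eqref{mono}. Since $y_s$ is bounded, it follows that
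\[
(r/d)^2y_s^4\lesssim1+\theta_s/d .
\]
Also $\int\theta_s\dd s\lesssim1$, because $\theta-y$ and $y_s$ are bounded. Minkowski's inequality yields \eqref{reg} at $T=1$, where $\gamma=0$. For $T\ge1$, \eqref{reg} follows from $\|V\|_{C^2}\lesssim\mu$ and $\int T\mu\dd T\le c_0$. The same equations show that $|\theta(\tau)-\theta(0)|\lesssim1+d\tau$.

\emph{Step 5: part (b), short times.} Put $T_1=d^{-1/5}$ and $\tau_1=T_1/d$. On both types of blocks $|\phi|^2=2(1-\sin\theta)\lesssim v+Cd^2$. Integrating \eqref{circ} and using the bounds on $\theta$ from Steps 3 and 4, we get $\int_0^{\tau_1}|\phi|^2\dd\tau\lesssim T_1$ along each trajectory. This holds for $w=0$ as well. By the Cauchy--Schwarz inequality,
\[
\int_0^{\tau_1}(1+d\tau)|Y_d|\dd\tau\lesssim d^2\,T_1(T_1\tau_1)^{1/2}=d^{11/10}.
\]

\emph{Step 6: part (b), long times, drifting blocks.} Use \eqref{duh} with $T_0=1$ and $T\ge T_1$, and apply Lemma~\ref{osc} with $\Xi=\frac12|m|T_1+C_1|\ell|$. Where $|\xi|<\Xi$, \eqref{T} gives $T\lesssim|\ell|S/|m|$. By \eqref{reg}, the term $(m,\ell)$ at time $S$ contributes to $\int_{T_1}^\infty T|\mathcal I|\dd T$ at most a constant times
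\[
\frac{\|\phi_m\|_{C^2}\|V_\ell\|_{C^2}}{|m|}\Big(\frac{\langle n\rangle S}{(d\,\Xi)^{1/2}}+|\ell|S\langle n\rangle^{1/2}\Big)
\lesssim\frac{\|\phi_m\|_{C^2}}{|m|^{1/2}}\,\langle\ell\rangle^{3/2}\|V_\ell\|_{C^2}\,\frac S{(dT_1)^{1/2}} .
\]
By \eqref{four}, the sums over $m$ and $\ell$ are $O(d^{1/2}L)$ and $O(L\mu)$. Integration in $S$ gives $O(L^2T_1^{-1/2})$. The terms $\hat q_m$ contribute $\sum\|\phi_m\|_{C^2}|m|^{-3/2}(dT_1)^{-1/2}$, which is smaller. Hence
\[
\int_{\tau_1}^\infty(1+d\tau)|Y_d|\dd\tau\lesssim L^2d^{11/10}\lesssim d^{12/11}.
\]

\emph{Step 7: part (b), long times, locked blocks.} Fix $M$ so large that $v_\theta\ge cd$ wherever $\mathsf e>M$, and let $\tau\ge\tau_1$. Consider the $b$ for which $\mathsf e>M$ throughout $[1/d,\tau/2]$. For these, \eqref{mono} gives $\p_b\theta(\tau/2)\gtrsim e^{cd\tau/2}$. Since $\theta$ is bounded and monotone in $b$, they form a set of measure $O(e^{-cd\tau/2})$.

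For any other $b$ we have $\mathsf e\le M$ at some time in $[1/d,\tau/2]$. Since $\int_{1/d}^\infty\|w\|\le c_0d$, \eqref{e} keeps $\mathsf e\le M+1$ afterwards and gives $\mathsf e(\tau)\le\frac12$. With a smaller $c$, we conclude from \eqref{e} that
\[
|Y_d(\tau)|\lesssim e^{-cd\tau}+d^2\int_{1/d}^\tau e^{-cd(\tau-\tau')}\|w(\tau')\|\dd\tau' .
\]
The integral of this against $1+d\tau$ over $[\tau_1,\infty)$ is $O(d^2)$.
\end{proof}

Fix a small $d_0$ and put $N=Y-\sum_{d\ge d_0}\cL_dw$. Suppose that $[w]_1+\sup\|w\|$ is small in terms of $d_0$. Use the second bound of (a) for $d\ge d_0$, the first for $[w]_0/c_0\le d<d_0$, and (b) for $d<[w]_0/c_0$. Since $1+\tau\le(1+d\tau)/d$, summation gives
\begin{equation}\label{Nest}
[N]_0\lesssim d_0^{1/11}[w]_0,\qquad [N]_1\lesssim d_0^{1/11}[w]_1+[w]_0^{1/11},
\end{equation}
with constants independent of $d_0$.

\subsection{The Volterra equation}

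Assume \eqref{spec} and take a $\delta$-perturbation. To remove the neutral mode, write $H=(1+\eta)e^{i\varphi}$, where
\[
\ep\varphi''+\varphi'=\int_I\Im\eta\dd x,\qquad \varphi(0)=\varphi'(0)=0 .
\]
In the frame $\theta-\varphi$ the force is $-\sin\theta+F_1$, with $F_1=\Im(\eta e^{-i\theta})-\int_I\Im\eta\dd x$. We measure $\eta$ in the supremum norm over $x$.

For each $x$ and each label, the initial data lie on a graph $O(\delta)$-close to $P_*$, so Lemma~\ref{graph}(c) applies. The initial displacement of the phases can also be produced by a forcing. Indeed, the maps
\[
\Theta_\tau\circ(\mathrm{id}+(1+\tau)u_1)\circ\Theta_1,\qquad -1\le\tau\le0,
\]
form the flow of \eqref{circ} with $\|w\|\lesssim\delta$, and carry $\rho_b$ to the displaced measure. Hence \eqref{Nest} applies with initial time $-1$, and $[w]_j\lesssim\delta+[\eta]_j$.

Substituting $w=S*F_1$ and $Y=\sum\cL_dw$ in \eqref{self} gives a linear equation $\eta=\cA*\eta$ for the pair $(\eta,\bar\eta)$. By \eqref{Kd}, $\cA$ is integrable with values in the operators on $C(\R/\Z;\mathbb C^2)$. On the mode $j\ne0$, the determinant of the Laplace transform of $\mathrm{Id}-\cA*$ is $D_j$. On the mode $j=0$, by \eqref{rot}, the last term of $F_1$ multiplies the image of $(i,-i)$ by $1+1/(z+\ep z^2)$ and leaves that of $(1,1)$ unchanged. The determinant there is
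\[
\frac{D_0(z)}z\cdot\frac{\ep z^2+z+1}{1+\ep z}.
\]
By \eqref{spec}, none of these determinants vanishes on $\overline\HH$.

The Paley--Wiener theorem \cite[Ch.~2, Thm.~4.1]{GLS} states that an integrable matrix kernel with this property has an integrable resolvent. To apply it, write $U$ as a trigonometric polynomial plus a remainder small in $L^1$. The remainder is inverted by a Neumann series, which leaves a problem on finitely many modes. Thus $\cA$ has an integrable resolvent. Let $\cA_0$ be the part of $\cA$ due to the blocks with $d\ge d_0$. By \eqref{Kd}, its resolvent is bounded in $L^1$ uniformly for small $d_0$, and $\tau\cA_0\in L^1$.

The function $\eta$ is Lipschitz in $\tau$ uniformly in $\delta$, because $\psi$ is bounded and $g$ has a first moment. Also $\eta(0)=O(\delta)$. Consider a time interval on which $[\eta]_1\le c_1$, and extend $\eta$ by zero beyond it. Then $\sup|\eta|$ is small with $c_1$ and $\delta$.

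On this interval the full equation is $\eta=\cA_0*\eta+\mathcal R$. Take $c_1$ small in terms of $d_0$. Apply Lemma~\ref{graph}(c) and \eqref{Nest}, and average over $x$ and the labels, using that $U$ is bounded. This gives
\[
[\mathcal R]_0\lesssim\delta+d_0^{1/11}[\eta]_0,\qquad
[\mathcal R]_1\lesssim C(d_0)\delta+d_0^{1/11}[\eta]_1+(\delta+[\eta]_0)^{1/11}.
\]
For small $d_0$, the first inequality and the resolvent bound yield $[\eta]_0\lesssim\delta$. The second, with
\[
\tau\eta=\cA_0*(\tau\eta)+(\tau\cA_0)*\eta+\tau\mathcal R,
\]
yields $[\eta]_1\le C(d_0)\delta^{1/11}$. For small $\delta$ this is less than $c_1/2$. By continuity both bounds hold on $[0,\infty)$.

Since $\eta$ is Lipschitz, $\sup|\eta|\lesssim\delta^{1/2}$ and $\eta\to0$. Also $[\varphi']_j\lesssim[\eta]_j$. So $\varphi$ has a limit $\varphi_\infty=O(\delta)$, and $\int|\varphi-\varphi_\infty|\dd\tau\lesssim[\eta]_1$. This proves \eqref{stab}.

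Lemmas~\ref{symb} and \ref{block} hold, with the same proofs, for $\phi=e^{il\theta}-i^l$ and with $g$ multiplied by a test function. The deviations of these moments from their stationary values are integrable and Lipschitz, and so tend to zero. Since also $w\to0$, weak convergence follows. Theorem~\ref{main} is proved.\qed

\section{A bimodal distribution}\label{s.bi}

As in \cite{CMM}, let $g^\mu_\sigma$ be the equal mixture of the normal densities with means $\pm\mu$ and variance $\sigma^2$. In this section $U\equiv1$ and $k=0$.

\subsection{The critical curve}

\begin{lemma}\label{curve}
Let $g=g^\mu_\sigma$ and suppose that $x^-:=G(0)<0$. Then $\Im G(it)$ has exactly three zeros, $0$ and $\pm t_1$. Moreover,
\[
x^+:=G(\pm it_1)>0,\qquad G'(0)>0>\Re G'(\pm it_1).
\]
All real values of $G$ on $\overline\HH$ lie in $[x^-,x^+]$, and $x^-$ is attained only at $0$.
\end{lemma}

\begin{proof}
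By the Plemelj formula, $\Im G(it)$ is the convolution of the centered normal density of variance $\sigma^2$ with
\[
\frac12\,\mathrm{p.v.}\Big[\frac1{q(\mu-t)}-\frac1{q(\mu+t)}\Big],\qquad q(s)=s+s^3 .
\]
The bracket changes sign only at $0$ and $\pm\mu$. The Gaussian kernel is extended totally positive: the convolution of a bounded function with it has at most as many zeros, counted with multiplicity, as the function has sign changes \cite{Kar}. Truncate the singularities, convolve with half of the variance, and pass to the limit. The result is bounded and has at most three sign changes. A second convolution shows that $\Im G(it)$ has at most three zeros with multiplicity.

The real values of $G$ on $\overline\HH\cup\{\infty\}$ form a compact set. Its maximum is positive, since $G(\lambda)\sim\lambda^{-2}$ as $\lambda\to+\infty$. By the open mapping theorem, its extreme points are attained only on the imaginary axis. This produces the zeros $\pm t_1$, so there are no others and all three are simple. The signs of the derivatives follow from $\Im G(it)\sim-t^{-3}$ as $t\to+\infty$.
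\end{proof}

By Theorem~\ref{main}, the rotating waves born at the AH bifurcation $K=1/x^+$ are subcritical and unstable. By Remark~\ref{sign}, the same holds at every positive crossing that satisfies Assumptions~\ref{cross} and \ref{first}. This is the situation of the first PF bifurcation and of the chimera states in \cite{CMM}.

\subsection{The second pitchfork bifurcation}

By Lemma~\ref{curve}, Assumptions~\ref{cross} and \ref{first} hold at $\Omega_0=0$ and $K_c=1/x^-$. Take $\mu=1$ and $\sigma=0.3$, as in \cite[Fig.~5a]{CMM}. Then $g(0)<0.0052$, and Jensen's inequality gives
\begin{equation}\label{xm}
x^-=\pi g(0)-\int\frac{g\dd\omega}{1+\omega^2}\le\pi g(0)-\frac1{2.09}<-0.46 .
\end{equation}
Integration by parts gives
\[
G'(0)=2\int_0^\infty\frac{g'(s)\dd s}{s(1+s^2)}=2\int_0^\infty(g(s)-g(0))\frac{1+3s^2}{s^2(1+s^2)^2}\dd s .
\]
On $(0,1]$ the weight is at least $1$. Also $g\ge g(0)$ there, because $\log g$ is concave in $s^2$ and $g(1)>g(0)$. On $[1,\infty)$ the weight has integral $\frac12$. Hence $G'(0)\ge\int_{-1}^1g-3g(0)>0.48$, and
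\begin{equation}\label{92}
\kappa>92 .
\end{equation}
Theorem~\ref{main} now shows that purely repulsive coupling slightly stronger than $|K_c|$ sustains a nonlinearly stable PLS.

\begin{remark}
The locked phases have density $\ep g(\ep\sin\theta)\cos\theta$ on $|\theta|<\pi/2$. At onset they form one cluster. The center becomes a local minimum of this expression once $\ep^2g''(0)>g(0)$, that is, for $\ep>\sigma^2/\sqrt{\mu^2-\sigma^2}$. This suggests that the two antiphase clusters seen in \cite{CMM} separate at finite amplitude.
\end{remark}

\subsection{The failure of exchange of stability}

\begin{corollary}
There is an even mixture of three normal densities for which Assumptions~\ref{cross} and \ref{first} hold and the branch is supercritical and linearly unstable.
\end{corollary}

\begin{proof}
Start from $g=g^1_{0.3}$, and choose $c>0$ with $0<G'(0)-c<\kappa_0g(0)$. Add to $g$ the centered normal density of variance $s^2$, with weight $cs^2$. Normalization affects neither $\kappa$ nor the assumptions. By \eqref{G}, this adds to $G$ the function
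\[
G_s(\lambda)=cs^2\int_0^\infty e^{-\lambda t}(1-e^{-t})e^{-s^2t^2/2}\dd t .
\]
As $s\to0$, we have $G_s=O(s)$ on $\overline\HH$ and $G_s'(0)\to-c$. For $t>0$ we have $-ct\le\Im G_s(it)<0$. The lower bound follows from $|\sin x|\le|x|$, and the upper bound from the Plemelj formula and unimodality.

For small $s$, the positive zeros of $\Im(G+G_s)(it)$ therefore lie near $t_1$, where the real part is positive. So $t=0$ is still the only negative crossing, and Assumption~\ref{first} follows as in Lemma~\ref{curve}. The new $\kappa$ tends to $(G'(0)-c)/g(0)\in(0,\kappa_0)$. Apply Theorem~\ref{main}(i) and (ii).
\end{proof}

\section{The role of connectivity}\label{s.graph}

Let $g$ be as in Lemma~\ref{curve}, and let $\nu^-=\inf\nu_j$ and $\nu^+=\sup\nu_j$. The four scenarios of \cite{CMM} correspond to the four products in the thresholds
\[
K_c^-=-\frac1{\max(|\nu^+x^-|,|\nu^-x^+|)},\qquad K_c^+=\frac1{\max(\nu^+x^+,\nu^-x^-)} .
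\]
In the two scenarios that involve $x^+$, the rotating waves are subcritical and unstable. In the two that involve $x^-$, the branch is supercritical. There, by Lemma~\ref{curve}, Assumption~\ref{first} holds if the maximum is strict and the extreme eigenvalue belongs only to the modes $\pm k$.

\begin{corollary}
Let $g=g^1_{0.3}$. In each of the following cases, a supercritical branch of nonlinearly stable stationary PLS bifurcates from mixing, with amplitude \eqref{law}:
\begin{enumerate}
\item[(a)] all-to-all coupling, with $k=0$ and $K_c=1/x^-$ \cite[Fig.~5a]{CMM};
\item[(b)] nearest-neighbor coupling of range $0.35$, with $k=0$ and $K_c=1/(0.7x^-)$ \cite[Fig.~7b]{CMM};
\item[(c)] $U=-6\cos2\pi x$, with $k=\pm1$ and $K_c=-1/(3x^-)$ \cite[Fig.~8]{CMM}.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{92}, only Assumption~\ref{first} needs checking. In (a) and (c), $\nu_{\pm k}$ is the only nonzero eigenvalue. In (b), $\nu_0=0.7$ and $\nu_j=\sin(0.7\pi j)/(\pi j)$, so $|\nu^-|=\sin(0.4\pi)/(2\pi)$. Since $x^+\le\pi\max g<0.67\pi$, \eqref{xm} gives $|\nu^-x^+|<0.32<|\nu^+x^-|$.
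\end{proof}

\section{Discussion}\label{s.disc}

The Penrose curve and the value of $g$ at the critical frequency determine the local bifurcation picture. The side of the origin on which the crossing lies fixes the direction of the branch. The value $g_0$ fixes its slope, and the ratio $\kappa$ governs its stability. The critical eigenvalues of the PLS are of order $\ep$, like the relaxation rates of the locked oscillators. The characteristic function therefore retains the dynamics of individual oscillators, and this is why a supercritical branch can be unstable.

Several questions remain open. The constant $45$ is not optimal. For real $\kappa$ between $\kappa_0$ and $45$ the criterion of Theorem~\ref{main}(iii) applies, but we have not located the zeros of $D$ there. The results are local near the threshold, the admissible $\delta$ depends on $\ep$, and instability is proved only at the linear level. At the AH bifurcation we constructed the rotating waves, but not the standing wave with two counter-rotating clusters.

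\end{document}
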